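\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cx}{\mathcal X}
\newcommand{\cv}{\mathcal V}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{Beating $1/t$ with Plain Frank-Wolfe Steps:\\ Arbitrary Convex Sets and Sharp Rates for Low-Rank Problems}
\author{Claude}
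\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known rates better than $\co(1/t)$ for the Frank-Wolfe algorithm rely on special geometry, such as a polyhedral or uniformly convex region or an interior optimum. Low-rank matrix problems have none of these properties. We show that, with open-loop steps, no geometric assumption is needed. For every smooth strongly convex objective and every convex quadratic, the primal gap is $o(1/t)$ on every compact convex subset of $\mathbb R^d$. With a rejection test, the same holds for all generalized self-concordant objectives of order at least two. On the spectrahedron and the nuclear norm ball we find the exact worst-case rates for strongly convex objectives: $t^{-4/3}$ in general, and $t^{-2}$ under strict complementarity, with an unavoidable extra logarithm for the step size $2/(t+2)$. As an application, regular semidefinite programs can be solved to accuracy $\varepsilon$ with $\co(1/\varepsilon)$ extreme eigenvector computations.
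\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{prob}
\min_{x\in\cx} f(x),
\end{equation}
where $f$ is convex and $\cx\subset\mathbb R^d$ is compact and convex. The Frank-Wolfe (FW) algorithm \cite{FW} accesses $\cx$ only by minimizing linear functions, and its primal gap after $t$ iterations is $\co(1/t)$ when $f$ is smooth \cite{Jaggi}. Two of its main applications are the spectrahedron and the nuclear norm ball, where an iteration needs a single eigenvector or singular vector pair.

An optimum of rank at least two on the boundary of these sets lies inside a flat face with curved surroundings. Neither the theory for polytopes nor the theory for curved sets applies there. To our knowledge it has remained open whether the unmodified algorithm beats $1/t$ in this situation, even for strongly convex $f$. We answer this question for all compact convex sets, and determine the exact rates for these two.

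\subsection{Related work}

With exact line search, FW cannot guarantee $\co(t^{-1-\epsilon})$, even for strongly convex quadratics on polytopes \cite{CC,Wolfe}. For any step size, the $1/t$ bound is tight while $t$ is small compared with the dimension \cite{Jaggi}. Faster rates hold for interior optima \cite{GM} and for strongly or uniformly convex sets \cite{GH,KAP}; see \cite{H1,H2} for recent lower bounds on such sets.

Open-loop steps can be faster than line search. Bach \cite{Bach} proved a rate of $\co(t^{-2})$ on polytopes under a constraint qualification. Wirth, Kerdreux, Pe\~na and Pokutta \cite{WKP,WPP} developed a theory covering interior optima, uniformly convex sets and polytopes. They also observed acceleration in experiments on the nuclear norm ball. Harks \cite{Ha1,Ha2} obtains rates for variational inequalities on polytopes. The closest result for general regions is due to Pokutta \cite{Pok}, who proves $o(1/t)$ under local dual sharpness, a condition on the region that generalizes uniform convexity. That theorem needs no curvature of $f$. Ours needs curvature of $f$ and no condition on the region.

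On the spectrahedron, FW with line search converges linearly if the optimum has rank one and strict complementarity holds \cite{G23}. For boundary optima of higher rank, faster rates have been obtained by changing the algorithm. Garber \cite{G16} keeps a decomposition of the iterate and uses randomized, regularized rank-one updates. For strongly convex $f$ this gives $\co(t^{-4/3})$ in terms of the rank of the optimum, and $\co(t^{-2})$ in terms of its smallest positive eigenvalue. Linear rates are known for methods with higher-rank updates \cite{AHHL,DFXY} or with away and pairwise steps \cite{G25}. We do not improve on those variants. Our subject is the original method, which needs no problem constants and no stored decomposition, and can therefore be run on a sketch of the iterate \cite{YUTC}.

We build on two devices that Carderera, Besan\c con and Pokutta \cite{CBP} used to prove $\co(1/t)$ for generalized self-concordant functions. The first is a rejection test that confines open-loop iterates to a compact level set. The second is a case distinction: either the scheduled step makes progress, or the error is already small in terms of the step size. We apply this distinction only to the part of the primal gap that can be removed by moving parallel to the optimal face. The cancellation along the face is the mechanism behind perceptron boundedness \cite{BL} and herding \cite{CWS}. Minimizing out a subspace recalls the $\mathcal U$-Lagrangian \cite{LOS}, and our accounting for steps off the face is inspired by Novikoff's mistake bound \cite{Nov}.

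\subsection{Contribution}

Table~\ref{tab} summarizes our results for the step sizes $\gamma_t=\ell/(t+\ell)$ with integer $\ell\ge2$.

\paragraph{Arbitrary convex sets} We prove that the primal gap is $o(1/t)$ on every compact convex set, and $\co(t^{-1-c})$ for some $c>0$ in the semialgebraic case. The first statement cannot be improved, even in the plane.

\paragraph{Sharp rates for low-rank problems} On the spectrahedron and the nuclear norm ball we prove upper bounds for optima of any rank. For strongly convex $f$ the constants do not depend on the matrix size. Explicit $3\times3$ instances attain the rates for all large $t$.

\paragraph{Semidefinite programming} Plain FW steps inside the method of multipliers solve regular semidefinite programs with $\co(1/\varepsilon)$ eigenvector computations. The general guarantee for conditional gradient solvers of this type is $\co(1/\varepsilon^2)$ \cite{YFC,YTFUC}.

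\begin{table}[h]\centering\footnotesize
\begin{tabular}{llll}
\toprule
\textbf{Region}&\textbf{Requirements}&\textbf{Primal gap}&\textbf{Reference}\\
\midrule
any&&$\co(1/t)$&\cite{Jaggi}\\
any&local dual sharpness&$o(1/t)$&\cite{Pok}\\
any&&$o(1/t)$, sharp&Theorem~\ref{th:main}, Proposition~\ref{pr:slow}\\
semialgebraic&&$\co(t^{-1-c})$&Corollary~\ref{co:semi}\\
spectrahedron, nuclear ball&&$\Theta(t^{-4/3})$&Theorems~\ref{th:upper}, \ref{th:lower}\\
spectrahedron, nuclear ball&SC, $\ell=2$&$\Theta(t^{-2}\log t)$&Theorems~\ref{th:upper}, \ref{th:lower}\\
spectrahedron, nuclear ball&SC, $\ell\ge3$&$\Theta(t^{-2})$&Theorems~\ref{th:upper}, \ref{th:lower}\\
\bottomrule
\end{tabular}
\caption{Rates of open-loop FW on a fixed instance with a smooth, strongly convex objective. SC denotes strict complementarity. $\Theta$ means that the bound holds for every instance and is attained by one.}\label{tab}
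\end{table}

\subsection{Preliminaries and Notation}

Throughout, $f$ is closed and convex, $\dom f$ is open and meets $\cx$, and $\nabla f$ is locally Lipschitz on $\dom f$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $D>0$ for the diameter of $\cx$. The solution set of \eqref{prob} is $S$, the optimal value is $f^*$, and $h(x)=f(x)-f^*$ is the \emph{primal gap}. \emph{Quadratic growth} means that $h(x)\ge\frac\alpha2\dist(x,S)^2$ on $\cx$ for some $\alpha>0$.

Fix $x^*$ in the relative interior of $S$. The \emph{optimal face} $F$ is the face of $\cx$ that contains $x^*$ in its relative interior, so $S\subseteq F$. Let $\cv=\operatorname{span}(F-F)$. The gradient of a differentiable convex function is constant on the solution set. It is orthogonal to $\cv$ there, since $x^*$ minimizes $f$ over $F$.

\begin{assumption}\label{as}
There are a seminorm $|\cdot|\le\|\cdot\|$, constants $0<\mu\le L$ and a radius $\eta\in(0,\infty]$ such that $\cn=\{x:\dist(x,S)<\eta\}$ lies in $\dom f$, and for all $x,y\in\cn$,
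\begin{align}
\ip{\nabla f(y)-\nabla f(x),z}&\le L\,|y-x|\,|z| &&\text{for all } z,\label{smooth}\\
f(y)-f(x)-\ip{\nabla f(x),y-x}&\ge\tfrac\mu2|y-x|^2 &&\text{if } y-x\in\cv.\label{curved}
\end{align}
\end{assumption}

Integrating \eqref{smooth} shows that the left side of \eqref{curved} is at most $\frac L2|y-x|^2$ for all $x,y\in\cn$. Comparing $\nabla f(x)$ with $\nabla f(x^*)$ gives
\begin{equation}\label{kernel}
\ip{\nabla f(x),z}=0\qquad\text{for } x\in\cn \text{ and } z\in\cv \text{ with } |z|=0 .
\end{equation}

\begin{example}\label{ex}
Assumption~\ref{as} holds in each of the following cases, whatever $\cx$ is.
\begin{enumerate}
\item[(a)] $f(x)=g(Ax)+\ip{c,x}$ with $g$ smooth and strongly convex. Scale $A$ to have operator norm at most one, and take $|z|=\|Az\|$ and $\eta=\infty$. This covers all smooth strongly convex functions and all convex quadratics. The solution need not be unique.
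\item[(b)] $f$ is generalized self-concordant of order $\nu\ge2$ \cite{ST}, that is, $f\in C^3$ and
\[
|\mathrm D^3f(x)[z,u,u]|\le M\|u\|_{\nabla^2f(x)}^2\|z\|_{\nabla^2f(x)}^{\nu-2}\|z\|^{3-\nu}.
\]
Choose a finite $\eta$ such that the closure of $\cn$ lies in $\dom f$. On $\cn$ the right side is at most a constant times $\|z\|\,\|u\|^2_{\nabla^2f(x)}$. By Gr\"onwall's inequality, all Hessians on $\cn$ lie between two positive multiples of $\nabla^2f(x^*)$. Take $|\cdot|$ proportional to $\|\cdot\|_{\nabla^2f(x^*)}$.
\item[(c)] $f\in C^2$, the solution is unique, and quadratic growth holds. Every direction in $\cv$ is feasible at $x^*$ and orthogonal to $\nabla f(x^*)$, so $\nabla^2f(x^*)$ is positive definite on $\cv$. Take $|\cdot|=\|\cdot\|$ and $\eta$ small.
\end{enumerate}
\end{example}

Since $x^*$ is relatively interior to $F$, we can fix $\rho\in(0,D/2]$ such that for every $z\in\cv$ with $|z|\le\rho$ there is $u\in F$ with $|u-x^*-z|=0$. Set
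\begin{equation}\label{R}
R=\frac{LD^2}{\mu\rho},\qquad\text{so that}\qquad LD\le\frac{\mu R}2,\qquad D\le \frac R2,\qquad LD^2\le\frac{\mu R^2}4 .
\end{equation}
The rest of the geometry enters through one function.

\begin{definition}[Leakage]
The \emph{leakage} of $x\in\cx$ is
\[
\Omega(x)=\sup\Big\{\sum_i\lambda_i\dist(v_i,F)\ :\ x=\sum_i\lambda_iv_i\text{ is a convex combination of points of }\cx\Big\}.
\]
\end{definition}

\begin{lemma}\label{le:leak}
$\Omega(x)\to0$ as $\dist(x,F)\to0$.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem in $\mathbb R^{d+1}$, combinations of $d+2$ points suffice. If the claim failed, compactness would give a limiting combination that represents a point of $F$ and has $\sum_i\lambda_i\dist(v_i,F)>0$. This is impossible because $F$ is a face.
\end{proof}

\section{Convergence Guarantees on Arbitrary Convex Sets}

Algorithm~\ref{alg} is open-loop FW with a rejection test. The test in \cite{CBP} compares with the current function value. Ours compares with a fixed level, so that it eventually stops rejecting. If $\cx\subset\dom f$ we allow $\Lambda=\infty$. The test is then void, and we call the method \emph{plain FW}.

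\begin{algorithm}[h]
\caption{Open-loop Frank-Wolfe with a level test}\label{alg}
\begin{algorithmic}[1]
\Require $x_0\in\cx\cap\dom f$, integer $\ell\ge2$, level $\Lambda>f(x_0)$
\For{$t=0,1,\dots$}
\State $v_t\in\argmin_{v\in\cx}\ip{\nabla f(x_t),v}$, \quad $\gamma_t\gets\ell/(t+\ell)$
\State $x_{t+1}\gets x_t+\gamma_t(v_t-x_t)$
\State \textbf{if} $f(x_{t+1})>\Lambda$ \textbf{then} $x_{t+1}\gets x_t$
\EndFor
\end{algorithmic}
\end{algorithm}

Write $h_t=h(x_t)$ and $\delta_t=\dist(v_t,F)$. When $x_t\in\cn$, let
\[
p_t=\max\{\ip{\nabla f(x_t),z}: z\in\cv,\ |z|\le1\}.
\]
The maximum exists by \eqref{kernel}. We first deal with the burn-in phase.

\begin{lemma}\label{le:burn}
Under Assumption~\ref{as}, $\dist(x_t,S)\to0$, and there is $T$ such that for all $t\ge T$:
\begin{enumerate}
\item[(i)] the step is accepted;
\item[(ii)] $f$ attains its minimum over $x_t+\cv$ at a point $\hat x_t$;
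\item[(iii)] the closed ball of radius $\|\hat x_t-x_t\|+2\gamma_tD$ around $x_t$ lies in $\cn$.
\end{enumerate}
For plain FW with $\eta=\infty$ one can take $T=0$.
\end{lemma}
\begin{proof}
If $\Lambda=\infty$, replace it by a number above $\max_\cx f$, which does not change the run. The iterates stay in the compact convex set $\{x\in\cx:f(x)\le\Lambda\}$, and $\nabla f$ is $L_0$-Lipschitz on a neighborhood of this set for some $L_0$. For large $t$ the trial point lies in that neighborhood, so its primal gap is at most $(1-\gamma_t)h_t+L_0D^2\gamma_t^2/2$. This is at most $\Lambda-f^*$ once $L_0D^2\gamma_t\le2(\Lambda-f^*)$. From then on all steps are accepted, and the same bound gives $h_t=\co(1/t)$. By compactness, $\dist(x_t,S)\to0$.

By \eqref{smooth}, $p_t\le L\dist(x_t,S)\to0$. If $p_t=0$, take $\hat x_t=x_t$. Otherwise let $\cv'$ be a fixed complement of $\{z\in\cv:|z|=0\}$ in $\cv$, and minimize $f(x_t+z)$ over $z\in\cv'$ with $|z|\le3p_t/\mu$. For large $t$ these points lie in $\cn$, and \eqref{curved} gives $f(x_t+z)>f(x_t)$ when $|z|=3p_t/\mu$. Hence the minimum is attained in the relative interior, at a point $\hat x_t$ with $\nabla f(\hat x_t)\perp\cv'$. By \eqref{kernel}, $\nabla f(\hat x_t)\perp\cv$, which proves (ii). Since $\|\hat x_t-x_t\|\to0$, (iii) follows. If $\eta=\infty$, this construction works for every $t$.
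\end{proof}

For $t\ge T$ we split the primal gap as
\[
h_t=\psi_t+\tfrac\mu2\zeta_t^2,\qquad \psi_t=f(\hat x_t)-f^*,\qquad \zeta_t\ge0,
\]
and define the potential
\[
\Phi_t=\max\{\psi_t,\ h_t-\mu R^2\gamma_t^2\}.
\]
The usual analysis loses a term of order $\gamma_t^2$ in every iteration. The next lemma shows that $\Phi_t$ loses only a term of order $\gamma_t^2\delta_t$. In particular, a step towards a point of $F$ costs nothing, however far that point is from $x^*$.

\begin{lemma}\label{le:key}
For all $t\ge T$,
\[
\Phi_{t+1}\le(1-\gamma_t)\Phi_t+3LR\,\gamma_t^2\,\delta_t .
\]
\end{lemma}
\begin{proof}
We drop the index $t$ and mark quantities at time $t+1$ by $+$. Let $z=\hat x-x$. Applying \eqref{curved} at $\hat x$ and at $x$ gives
\[
\tfrac\mu2|z|^2\le f(x)-f(\hat x)\le p|z|-\tfrac\mu2|z|^2\le\frac{p^2}{2\mu}.
\]
Since $f(x)-f(\hat x)=\frac\mu2\zeta^2$, this means $|z|\le\zeta\le p/\mu$.

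\emph{Bound on $h_+$.} By the choice of $\rho$ and \eqref{kernel}, some $u\in F$ has $\ip{\nabla f(x),x^*-u}=\rho p$. As in the interior case \cite{GM}, we obtain
\[
\ip{\nabla f(x),x-v}\ge\ip{\nabla f(x),x-u}\ge h+\rho\mu\zeta .
\]
Therefore
\begin{equation}\label{hstep}
h_+\le(1-\gamma)h-\gamma\rho\mu\zeta+\tfrac12LD^2\gamma^2=(1-\gamma)h-\gamma\rho\mu\big(\zeta-\tfrac12R\gamma\big).
\end{equation}
Because $\ell\ge2$, we have $\gamma_+^2\ge(1-\gamma)\gamma^2$ and $\gamma_+\ge\frac23\gamma$.

\textbf{Case $\zeta\ge R\gamma/2$:} The step makes progress, $h_+\le(1-\gamma)h$. Hence $h_+-\mu R^2\gamma_+^2\le(1-\gamma)(h-\mu R^2\gamma^2)$.

\textbf{Case $\zeta<R\gamma/2$:} Here $h-\psi\le\mu R^2\gamma^2/8$. By \eqref{hstep} and \eqref{R},
\[
h_+\le(1-\gamma)\psi+\tfrac14\mu R^2\gamma^2\le(1-\gamma)\psi+\mu R^2\gamma_+^2 .
\]
In both cases $h_+-\mu R^2\gamma_+^2\le(1-\gamma)\Phi$.

\emph{Bound on $\psi_+$.} Let $\bar v$ be the point of $F$ nearest to $v$, and let $e=v-\bar v$. Then $|e|\le\delta\le D$, and $\ip{\nabla f(x),e}\le0$ by the choice of $v$. Put $y=(1-\gamma)\hat x+\gamma x^*$. We have
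\[
y+\gamma e-x_+=(1-\gamma)z+\gamma(x^*-\bar v)\in\cv,\qquad |y-x|\le(1-\gamma)\zeta+\gamma D .
\]
Both $y$ and $y+\gamma e$ lie in $\cn$ by Lemma~\ref{le:burn}(iii). Convexity and \eqref{smooth} now give
\begin{align}
\psi_+\le f(y+\gamma e)-f^*&\le(1-\gamma)\psi+\gamma\ip{\nabla f(y)-\nabla f(x),e}+\tfrac12L\gamma^2\delta^2\nonumber\\
&\le(1-\gamma)(\psi+L\gamma\delta\zeta)+\tfrac32LD\gamma^2\delta.\label{psistep}
\end{align}

\textbf{Case $\zeta\le2R\gamma$:} Then $\psi+L\gamma\delta\zeta\le\Phi+2LR\gamma^2\delta$.

\textbf{Case $\zeta>2R\gamma$:} By \eqref{R}, $L\gamma\delta\zeta\le\frac12\mu R\gamma\zeta\le\frac14\mu\zeta^2$. Also $\mu R^2\gamma^2\le\frac14\mu\zeta^2$. Hence $\psi+L\gamma\delta\zeta\le h-\mu R^2\gamma^2\le\Phi$.

In both cases \eqref{psistep} and $\frac32D\le R$ give $\psi_+\le(1-\gamma)\Phi+3LR\gamma^2\delta$. This bounds both terms of $\Phi_+$.
\end{proof}

It remains to control the distances $\delta_t$. The iterate is an average of past oracle answers, so its leakage bounds their average distance to $F$. Define
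\[
W_t=\binom{t+\ell-1}{\ell},\qquad w_t=W_{t+1}-W_t .
\]
Then $W_0=0$, $(1-\gamma_t)W_{t+1}=W_t$, $\gamma_tW_{t+1}=w_t$, and $w_t$ is increasing. For $t>T$,
\begin{equation}\label{avg}
W_tx_t=W_Tx_T+\sum_{s=T}^{t-1}w_sv_s .
\end{equation}
Since $W_t$ has order $t^\ell$ and $w_{t-1}$ has order $t^{\ell-1}$, we also have
\begin{equation}\label{sums}
\sum_{s=1}^tw_{s-1}\gamma_s^q\le C_{\ell,q}\,W_t\gamma_t^q\qquad\text{for } 0<q<\ell .
\end{equation}

\begin{theorem}\label{th:main}
Let $\cx$ be any compact convex set and let Assumption~\ref{as} hold. Then Algorithm~\ref{alg} satisfies $h_t=o(1/t)$. More precisely, for $t>T$,
\begin{equation}\label{master}
h_t\le\frac{W_T}{W_t}h_T+\mu R^2\gamma_t^2+3LR\Big(\gamma_t\Omega(x_t)+\frac1{\ell W_t}\sum_{s=T+1}^tw_{s-1}\gamma_s\Omega(x_s)\Big).
\end{equation}
\end{theorem}
\begin{proof}
Multiply the inequality of Lemma~\ref{le:key} at time $s$ by $W_{s+1}$ and sum. Using $\Phi_T\le h_T$ and $h_t\le\Phi_t+\mu R^2\gamma_t^2$, we get
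\begin{equation}\label{telescope}
W_th_t\le W_Th_T+\mu R^2W_t\gamma_t^2+3LR\sum_{s=T}^{t-1}w_s\gamma_s\delta_s .
\end{equation}
Let $M_t=\sum_{s=T}^{t-1}w_s\delta_s$. By \eqref{avg}, $M_t\le W_t\Omega(x_t)$. Summation by parts gives
\[
\sum_{s=T}^{t-1}w_s\gamma_s\delta_s=\gamma_tM_t+\sum_{s=T+1}^t(\gamma_{s-1}-\gamma_s)M_s .
\]
As $(\gamma_{s-1}-\gamma_s)W_s=w_{s-1}\gamma_s/\ell$, this proves \eqref{master}.

Lemmas~\ref{le:leak} and~\ref{le:burn} give $\Omega(x_s)\to0$. By \eqref{sums} with $q=1$, and since $W_t\gamma_t\to\infty$, the sum in \eqref{master} is $o(W_t\gamma_t)$. The first two terms of \eqref{master} are $\co(t^{-2})$. Hence $h_t=o(1/t)$.
\end{proof}

Nothing better than $o(1/t)$ holds for all regions.

\begin{proposition}\label{pr:slow}
Let $\epsilon_t>0$ tend to zero, and let $f(a,b)=\frac12a^2+\frac12(b+1)^2$. There is a compact convex $\cx\subset\mathbb R^2$ on which plain FW, with any start and any oracle that returns extreme points, has $\limsup_t\,th_t/\epsilon_t=\infty$.
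\end{proposition}
\begin{proof}
Choose $2\le t_1<t_2<\cdots$ with $\epsilon_{t_j}\le4^{-j}$. Let $\omega$ be the even convex function on $[-2,2]$ that vanishes on $[-1,1]$ and has slope $\gamma_{t_j}/8$ on $[1+2^{-j},1+2^{1-j}]$. Put $\cx=\{(a,b):|a|\le2,\ \omega(a)\le b\le1\}$. The optimum is the origin, and $h(a,b)\ge b$.

Write $x_s=(a_s,b_s)$. Every extreme point has first coordinate of modulus at least one. So $|a_{s+1}-(1-\gamma_s)a_s|\ge\gamma_s$. Among any two consecutive indices below $t_j$, one therefore has $|a_s|\ge\gamma_{t_j}/2$. These indices carry total weight at least $W_{t_j-1}/2$.

For such an index $|a_s|/(1+b_s)>\gamma_{t_j}/8$. Thus the first coordinate of $v_s$ has modulus at least $1+2^{1-j}$, and its second coordinate is at least $2^{-j}\gamma_{t_j}/8$. By \eqref{avg} with $T=0$, $h_{t_j}\ge c_\ell\,2^{-j}/t_j$ for a constant $c_\ell>0$.
\end{proof}

\subsection{Improved convergence guarantees}

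A power bound on the leakage yields a better exponent.

\begin{theorem}\label{th:power}
In the setting of Theorem~\ref{th:main}, suppose $\Omega(x)\le B\,h(x)^\theta$ on $\cx\cap\dom f$ for some $\theta\in(0,\frac12]$. Let $q=1/(1-\theta)$ and $\ell>q$. Then for $t>T$,
\[
h_t\le C\,\frac{T^qh_T+\mu R^2+(LRB)^q}{t^q},
\]
where $C$ depends only on $\ell$ and $\theta$.
\end{theorem}
\begin{proof}
Let $H=\max_{T<s\le t}h_s/\gamma_s^q$. Since $1+q\theta=q$, we have $\gamma_s\Omega(x_s)\le BH^\theta\gamma_s^q$ for $T<s\le t$. Apply \eqref{master} at the index that attains $H$. Using \eqref{sums} and $q\le2$, we obtain
\[
H\le C'\big(T^qh_T+\mu R^2+LRB\,H^\theta\big).
\]
So either $H\le2C'(T^qh_T+\mu R^2)$ or $H\le(2C'LRB)^q$.
\end{proof}

\begin{corollary}\label{co:semi}
Let Assumption~\ref{as} hold and let $\cx$ be semialgebraic. If $f$ is semialgebraic or quadratic growth holds, then $h_t=\co(t^{-1-c})$ for some $c>0$.
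\end{corollary}
\begin{proof}
The face $F=\cx\cap(x^*+\cv)$ is semialgebraic. So is $\Omega$, because $d+2$ points suffice in its definition. If $f$ is semialgebraic, then so is $r\mapsto\sup\{\Omega(x):h(x)\le r\}$. This function tends to zero with $r$ by Lemma~\ref{le:leak}, and it is bounded by $D$. By its Puiseux expansion it is at most $Br^\theta$ for some $B$ and some $\theta\in(0,\frac12)$. Under quadratic growth, use $\sup\{\Omega(x):\frac\alpha2\dist(x,F)^2\le r\}$ instead. Now apply Theorem~\ref{th:power}.
\end{proof}

\section{The Spectrahedron and the Nuclear Norm Ball}

In this section $\cx$ is the spectrahedron $\{X\succeq0:\tr X=1\}$ or the ball $\{X:\|X\|_*\le1\}$, and we use capital letters for points. If $F=\cx$, then $\Omega=0$ and \eqref{master} already gives $\co(t^{-2})$. We therefore assume $F\ne\cx$.

Let $X^*=U\Sigma V^\top$ be a compact singular value decomposition, with $V=U$ for the spectrahedron. Let $r$ be the rank of $X^*$ and $\sigma$ its smallest positive singular value. Then $\tr\Sigma=1$ and
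\[
F=\{UYV^\top:Y\succeq0,\ \tr Y=1\}.
\]
For the spectrahedron, let $\Delta\ge0$ be the gap between the smallest and the $(r+1)$-st smallest eigenvalue of $\nabla f(X^*)$. For the ball, let it be the gap between the largest and the $(r+1)$-st largest singular value, where a missing value counts as zero. \emph{Strict complementarity} means $\Delta>0$.

\subsection{Upper bounds}

\begin{lemma}\label{le:matrix}
Let $m(X)=1-\ip{UV^\top,X}$. For all $X\in\cx$,
\[
\dist(X,F)^2\le8m(X),\qquad \Omega(X)^2\le8m(X),\qquad m(X)\le\sqrt r\,\dist(X,S),\qquad \Delta\,m(X)\le h(X).
\]
\end{lemma}
\begin{proof}
By convexity it suffices to prove the first inequality at an extreme point $X=uv^\top$, where $u,v$ are unit vectors. Put $a=U^\top u$ and $b=V^\top v$, and let $c$ be a unit vector with $\ip{c,a+b}=\|a+b\|$. Since $\|a+b\|\le2$, we have $\|a+b\|\ge\frac12\|a+b\|^2\ge2\ip{a,b}$. Therefore
\[
\|uv^\top-Ucc^\top V^\top\|^2\le2\|u-Uc\|^2+2\|v-Vc\|^2=8-4\|a+b\|\le8(1-\ip{a,b})=8m(X).
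\]
The second inequality follows from the first by Jensen's inequality, as $m$ is affine. The third holds because $m$ vanishes on $S$ and $\|UV^\top\|=\sqrt r$.

For the last one we use $h(X)\ge\ip{\nabla f(X^*),X-X^*}$. On the spectrahedron, optimality gives $\nabla f(X^*)=\lambda I+E$ with $EU=0$ and $E\succeq\Delta(I-UU^\top)$. Hence $h(X)\ge\ip{E,X}\ge\Delta\,m(X)$. On the ball, optimality gives $-\nabla f(X^*)=\lambda UV^\top+E$ with $U^\top E=0$, $EV=0$ and $\|E\|_{\mathrm{op}}=\lambda-\Delta$. Hence
\[
h(X)\ge\Delta\,m(X)+(\lambda-\Delta)-\ip{(\lambda-\Delta)UV^\top+E,X}\ge\Delta\,m(X).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:upper}
Let Assumption~\ref{as} hold on the spectrahedron or the nuclear norm ball.
\begin{enumerate}
\item[(a)] Under quadratic growth, $h_t=\co(t^{-4/3})$ for every $\ell\ge2$.
\item[(b)] Under strict complementarity, $h_t=\co(t^{-2})$ for $\ell\ge3$, and $h_t=\co(t^{-2}\log t)$ for $\ell=2$.
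\end{enumerate}
If $f$ is $L$-smooth and $\mu$-strongly convex on the whole space and $\kappa=L/\mu$, then plain FW satisfies, for all $t\ge1$,
\[
h_t\le C_\ell\,\frac{\mu\kappa^{8/3}}{\sigma^2\,t^{4/3}},\qquad\text{and}\qquad
h_t\le C_\ell\,\frac{\kappa^2}{\sigma^2\,t^2}\Big(\mu+\frac{L^2}\Delta\Big)\quad\text{if }\Delta>0\text{ and }\ell\ge3 .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{le:matrix}, Theorem~\ref{th:power} applies in case (a) with $\theta=\frac14$ and $B=\sqrt8\,(2r/\alpha)^{1/4}$. In case (b) with $\ell\ge3$, it applies with $\theta=\frac12$ and $B=\sqrt{8/\Delta}$. For the explicit bounds take $T=0$, $\alpha=\mu$ and $\rho=\sigma/2$, and use $R\le8\kappa/\sigma$ and $r\le1/\sigma$.

Now let $\ell=2$ and $\Delta>0$. Then $\sum_{s<t}w_s\gamma_s^2\le4\log(t+1)$. By \eqref{avg} and Lemma~\ref{le:matrix},
\[
\sum_{s=T}^{t-1}w_s\delta_s^2\le8W_t\,m(X_t)\le8W_th_t/\Delta .
\]
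The Cauchy--Schwarz inequality in \eqref{telescope} gives $W_th_t\le\co(1)+\co(\sqrt{W_th_t\log t})$. Thus $W_th_t=\co(\log t)$.
\end{proof}

Part (b) covers every least-squares problem with strict complementarity, including matrix completion, with no uniqueness or injectivity assumption. Moreover, its hypotheses are generic.

\begin{corollary}\label{co:generic}
Let $f$ be any convex $C^2$ function as in Section~1.3. For almost every $c$, Algorithm~\ref{alg} applied to $f+\ip{c,\cdot}$ on the spectrahedron or the nuclear norm ball, with $\ell\ge3$, has primal gap $\co(t^{-2})$.
\end{corollary}
\begin{proof}
The function $\varphi(u)=\max_{X\in\cx}\{\ip{u,X}-f(X)\}$ is convex and Lipschitz. By Alexandrov's theorem it has a second-order expansion at $-c$ for almost every $c$. For such $c$, with $X^*=\nabla\varphi(-c)$, there is $\alpha>0$ such that
\[
\varphi(u-c)\le\varphi(-c)+\ip{X^*,u}+\|u\|^2/(2\alpha)\qquad\text{for all }u .
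\]
Taking $u=\alpha(X-X^*)$ gives $f(X)+\ip{c,X}\ge-\varphi(-c)+\frac\alpha2\|X-X^*\|^2$ on $\cx$. So Example~\ref{ex}(c) applies.

By \cite{DL}, for almost every linear perturbation of a proper convex function, zero lies in the relative interior of the subdifferential at every minimizer. Apply this to $f$ plus the indicator of $\cx$. It places the negative gradient in the relative interior of the normal cone at $X^*$. When $F\neq\cx$, this is the condition $\Delta>0$. Now apply Theorem~\ref{th:upper}(b).
\end{proof}

\subsection{Matching lower bounds}

The exponent $4/3$ has a simple cause. Oscillation within the optimal face perturbs the gradient by order $1/t$. This tilts the eigenvector out of the face, and the tilts accumulate in the iterate.

On the $3\times3$ spectrahedron, and for $\Delta\in\{0,1\}$, consider
\[
f(X)=\tfrac12\|X-X^*\|^2+\tfrac12\ip{N,X-X^*}^2+\Delta X_{33},\qquad
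X^*=\operatorname{diag}\big(\tfrac34,\tfrac14,0\big),\qquad
N=\begin{pmatrix}1&0&1\\0&0&0\\1&0&0\end{pmatrix}.
\]
This function is $1$-strongly convex and $4$-smooth. Its minimizer is $X^*$, and its complementarity gap is $\Delta$.

Start at $X_0=e_1e_1^\top$. If the entries $(1,2)$ and $(2,3)$ of $X$ vanish, so do those of $\nabla f(X)$. A least eigenvector of the gradient can then be chosen as $e_2$ or in the form $(a,0,b)$. This is forced when the eigenvalue is simple, and we break ties in the same way. The zero pattern then persists for all $t$.

\begin{theorem}\label{th:lower}
For this run of plain FW and every $\ell\ge2$, there is $c>0$ such that for all large $t$,
\[
h_t\ge c\cdot\begin{cases}t^{-4/3}&\text{if }\Delta=0,\\ t^{-2}\log t&\text{if }\Delta=1,\ \ell=2,\\ t^{-2}&\text{if }\Delta=1,\ \ell\ge3.\end{cases}
\]
The same rates occur on the nuclear norm ball of $3\times3$ matrices.
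\end{theorem}
\begin{proof}
Let $Z_s=\nabla f(X_s)$. Its $(1,3)$ entry is $z_s=(X_s)_{11}+3(X_s)_{13}-\frac34$. Suppose step $s$ selects the unit eigenvector $(a_s,0,b_s)$. The update rule and the third row of the eigenvalue equation give
\begin{equation}\label{tilt}
z_{s+1}-(1-\gamma_s)z_s=\gamma_s\big(a_s^2+3a_sb_s-\tfrac34\big),\qquad |z_s|\,|a_s|\le2\|Z_s\|\,|b_s| .
\end{equation}
Call $s$ \emph{good} if neither step $s$ nor step $s+1$ selects $e_2$. Let $s$ be good, and suppose $|b_s|,|b_{s+1}|\le\frac1{40}$. The right side of the equality in \eqref{tilt} is then at least $\gamma_s/8$. So one of $|z_s|,|z_{s+1}|$ is at least $\gamma_s/16$. The inequality in \eqref{tilt}, at that index, shows that every good $s$ satisfies
\begin{equation}\label{bbound}
\max\{|b_s|,|b_{s+1}|\}\ge\min\Big\{\frac1{40},\ \frac{\gamma_s}{64\max\{\|Z_s\|,\|Z_{s+1}\|\}}\Big\}.
\end{equation}

By \eqref{avg} with $T=0$, the steps before $t$ that select $e_2$ have total weight $W_t(X_t)_{22}=(\frac14+o(1))W_t$. The weights increase, so the good indices $s\le t-2$ have total weight at least $W_{t-1}-2W_t(X_t)_{22}$. This exceeds $W_t/4$ for large $t$. For the same reason,
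\begin{equation}\label{x33}
2W_t\,(X_t)_{33}\ge\sum_{s\le t-2,\ s\text{ good}}w_s\,(b_s^2+b_{s+1}^2).
\end{equation}
Below, $c$ denotes positive constants that may change.

\textbf{Case $\Delta=0$:} Theorem~\ref{th:upper} gives $\|Z_s\|\le4\sqrt{2h_s}=\co(\gamma_s^{2/3})$. By \eqref{bbound}, $b_s^2+b_{s+1}^2\ge c\gamma_s^{2/3}\ge c\gamma_t^{2/3}$ for good $s\le t$. Hence $(X_t)_{33}\ge ct^{-2/3}$ by \eqref{x33}, and $h_t\ge\frac12(X_t)_{33}^2\ge ct^{-4/3}$.

\textbf{Case $\Delta=1$:} The gradients are bounded, so $b_s^2+b_{s+1}^2\ge c\gamma_s^2$ for good $s$. Thus $h_t\ge(X_t)_{33}\ge ct^{-2}$. If $\ell=2$ and $k$ is large, the good indices in $[4^{k-1},4^k-2]$ have weight at least $W_{4^k}/4-W_{4^{k-1}}\ge W_{4^k}/8$. Each such block contributes at least a fixed positive constant to \eqref{x33}. The number of blocks below $t$ has order $\log t$, so $h_t\ge ct^{-2}\log t$.

For the nuclear norm ball, define $f$ by the same formula on all $3\times3$ matrices and minimize $f(X)-K\tr X$. Here $K$ exceeds the maximum of $\|\nabla f\|$ over the spectrahedron. At points of the spectrahedron the negative gradient $KI-\nabla f(X)$ is symmetric positive definite. So the linear subproblems over the two sets have the same solutions. The minimizer, the gap $\Delta$, the iterates and their primal gaps are unchanged.
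\end{proof}

\section{An Application to Semidefinite Programming}

Consider the program
\begin{equation}\label{sdp}
p^*=\min\{\ip{C,X}:AX=b,\ X\succeq0,\ \tr X=1\},
\end{equation}
where the linear map $A$ has operator norm at most one. Define
\[
g(y)=\lambda_{\min}(C+A^*y)-\ip{b,y},\qquad Z(y)=C+A^*y-\lambda_{\min}(C+A^*y)\,I .
\]
Call \eqref{sdp} \emph{regular} if it has a unique solution $X^*$, the dual function $g$ has a unique maximizer $y^*$, and $\ker Z(y^*)=\operatorname{range}X^*$. Uniqueness and strict complementarity are generic properties of solvable semidefinite programs \cite{AHO}.

The solvers of \cite{YFC,YTFUC} guarantee error $\co(n^{-1/2})$ after $n$ eigenvector computations, without regularity, and their authors report $\co(1/n)$ in practice. Under quadratic growth of the dual, averaged dual subgradient methods reach $\co(n^{-2/3})$ \cite{SHN}. Spectral bundle methods converge linearly when they keep enough eigenvectors \cite{DG}.

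We obtain $\co(1/n)$ for the following restarted scheme. Fix $\beta>0$, $\ell\ge3$ and any $y_0$, and let
\[
f_y(X)=\ip{C,X}+\ip{y,AX-b}+\tfrac\beta2\|AX-b\|^2 .
\]
In round $k$, run $2^k$ steps of plain FW on $f_{y_k}$ over the spectrahedron. Call the result $X^k$, and set $y_{k+1}=y_k+\beta(AX^k-b)$. Each step computes one extreme eigenvector and depends on the iterate only through $AX$.

\begin{theorem}\label{th:sdp}
For a regular program there is $\beta_0$ such that the following holds for every $\beta>\beta_0$. If $n$ is the total number of FW steps up to the end of round $k$, then
\[
\|AX^k-b\|+|\ip{C,X^k}-p^*|=\co(1/n).
\]
\end{theorem}
\begin{proof}
Let $U$, $r$, $\sigma$ and $\cv$ be associated with $X^*$ as in Section~3.

\emph{Growth of the dual.} We have $p^*-g(y)=\ip{Z(y),X^*}$, and hence $g(y^*)=p^*$. As $Z(y)\succeq0$,
\[
\|Z(y)U\|^2\le\|Z(y)\|_{\mathrm{op}}\tr(U^\top Z(y)U)\le\|Z(y)\|_{\mathrm{op}}\,(p^*-g(y))/\sigma .
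\]
Suppose $(A^*\xi-\tau I)U=0$ for a vector $\xi$ and a scalar $\tau$. For small $s$, the matrix $Z(y^*)+s(A^*\xi-\tau I)$ is positive semidefinite and annihilates $U$. So it equals $Z(y^*+s\xi)$, and $y^*+s\xi$ is dual optimal. Thus $\xi=0$.

By linearity, $\|\xi\|=\co(\|(A^*\xi-\tau I)U\|)$ uniformly in $\xi$ and $\tau$. Since $Z(y)U=(Z(y)-Z(y^*))U$ has this form with $\xi=y-y^*$, there is $\alpha>0$ such that $p^*-g(y)\ge\frac\alpha2\|y-y^*\|^2$ near $y^*$. Set $\beta_0=3/\alpha$.

\emph{The exact update.} Let $X_y$ be any minimizer of $f_y$ over the spectrahedron, and let $P(y)=y+\beta(AX_y-b)$. Then $\nabla f_y(X_y)=C+A^*P(y)$, so $(P(y)-y)/\beta$ is a supergradient of $g$ at $P(y)$. Thus $P$ is the proximal map of $-\beta g$, and
\[
\|P(y)-y^*\|^2+2\beta\big(p^*-g(P(y))\big)\le\|y-y^*\|^2 .
\]
Near $y^*$, the map $P$ therefore contracts the distance to $y^*$ by the factor $c=(1+\alpha\beta)^{-1/2}<\frac12$.

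Let $h^k$ be the primal gap of $X^k$ for $f_{y_k}$. Then $\|y_{k+1}-P(y_k)\|\le\sqrt{2\beta h^k}$. The classical bound $h^k=\co(2^{-k})$ makes these errors summable. The proximal point method with summable errors converges to a solution whenever one exists \cite[Theorem~1]{Rock}. Hence $y_k\to y^*$.

\emph{Uniform constants.} As $y\to y^*$, we have $P(y)\to y^*$ and $AX_y\to b$. Every limit point of $X_y$ is feasible and minimizes $\ip{C+A^*y^*,\cdot}$, so $X_y\to X^*$. For $y$ near $y^*$, the $r$-th largest eigenvalue of $X_y$ is therefore at least $\sigma/2$. The $(r+1)$-st smallest eigenvalue of $Z(P(y))$, if there is one, stays bounded away from zero. Since $Z(P(y))X_y=0$, the matrix $X_y$ has rank exactly $r$. Its range converges to that of $X^*$, and strict complementarity holds with a uniform gap.

The map $A$ is injective on $\cv$. Otherwise $X^*$ could be moved within its face without changing feasibility or cost. By continuity, $A$ is uniformly injective on the direction spaces of the faces of the points $X_y$. So Example~\ref{ex}(a) applies to $f_y$ with $\mu=L=\beta$ and with $\rho$ bounded away from zero. Lemma~\ref{le:matrix} and Theorem~\ref{th:power}, with $T=0$ and $\theta=\frac12$, give $h^k=\co(4^{-k})$. If $X^*$ has full rank, this follows directly from \eqref{master}.

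\emph{Conclusion.} For large $k$ we have $\|y_{k+1}-y^*\|\le c\|y_k-y^*\|+\co(2^{-k})$. Hence $\|y_k-y^*\|=\co(2^{-k})$, and $\|AX^k-b\|=\|y_{k+1}-y_k\|/\beta=\co(2^{-k})$. Finally, $g(y^*)=p^*$ and $f_{y_k}(X^k)\le f_{y_k}(X^*)+h^k$ give
\[
-\|y^*\|\,\|AX^k-b\|\le\ip{C,X^k}-p^*\le\|y_k\|\,\|AX^k-b\|+h^k .
\]
Since $n<2^{k+1}$, the claim follows.
\end{proof}

\section*{Conclusion}

Open-loop Frank-Wolfe beats $1/t$ on every finite-dimensional compact convex set, provided the objective has curvature along the optimal face in the sense of Assumption~\ref{as}. On the spectrahedron and the nuclear norm ball, the worst-case exponents for strongly convex objectives are exactly $4/3$ in general and $2$ under strict complementarity. The constants depend on the instance, as the lower bound of \cite{Jaggi} requires. We do not know whether the dependence on $\sigma$ can be replaced by a dependence on the rank alone. We also do not know whether the single-loop method of \cite{YFC} achieves the rate of Theorem~\ref{th:sdp}.

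\end{document}
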